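\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\rrr{\mathbb{R}}
\def\ccc{\mathbb{C}}
\def\zzz{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}

\begin{document}

\title[Non-negatively curved $6$-manifolds with $T^3$ symmetry]{A short classification of non-negatively curved $6$-manifolds with almost maximal symmetry rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Escher--Searle classification of closed, simply-connected, non-negatively curved $6$-manifolds with an effective isometric $T^3$-action. The proof also shows that every such action without fixed points is equivalent to a linear action on $S^3\times S^3$.
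\end{abstract}
\maketitle

\section{Introduction}

Little is known in general about closed manifolds of positive or non-negative sectional curvature, but much can be said when the symmetry rank, that is, the rank of the isometry group, is large. In positive curvature, Grove and Searle \cite{GS} found its largest possible value and classified the manifolds that attain it. In non-negative curvature, the largest value for a simply-connected manifold of dimension $n=4,5,6$ is $n-2$, and the extremal manifolds were determined by Galaz-Garc\'ia and Searle \cite{GGS1}.

The almost maximal case in these dimensions is that of a $T^{n-3}$-action. Dimension $4$ was treated by Kleiner \cite{K} and Searle and Yang \cite{SY}, following Hsiang and Kleiner \cite{HK}, and equivariantly by Grove and Wilking \cite{GW}. Dimension $5$ is due to Galaz-Garc\'ia and Searle \cite{GGS2}, and dimension $6$ to Escher and Searle \cite{ES}. Here we give a simpler proof of the last of these results, in a slightly stronger form.

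\begin{Main}
Let $M^6$ be a closed, simply-connected Riemannian manifold of non-negative sectional curvature with an effective isometric $T^3$-action. Then $M^6$ is either a torus manifold or equivariantly diffeomorphic to $S^3\times S^3$ with a linear $T^3$-action.
\end{Main}

In this setting, $M^6$ is by definition a \emph{torus manifold} exactly when the action has a fixed point. Wiemeler \cite{Wie} showed that $M^6$ is then a quotient of a product of spheres by a free linear torus action. As in \cite{ES}, the content of the theorem is the case without fixed points. An action on $S^3\times S^3\subset\ccc^2\times\ccc^2$ is \emph{linear} if it is a subaction of the standard $T^4$-action.

\begin{Remark}
Linearity is left open in \cite{ES} when some circle acts fixed point homogeneously and all isotropy groups have rank at most one. The proof below covers that case too.
\end{Remark}

The proof in \cite{ES} computes the homology of $M^6$ and applies the Wall--Jupp classification. It identifies the action through the classifications of Orlik--Raymond, McGavran--Oh and Oh, and that of isotropy-maximal actions. It also needs the analysis of weighted graphs in \cite{GGS2} and the unknotting theorem of \cite{GW}, which rests on branched covers of Alexandrov spaces. Dong, Escher and Searle \cite{DES} later gave another treatment of the case of rank two isotropy.

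We use none of these results. One elementary observation replaces the classifications: if $M^6$ has no fixed points and is a union of two $2$-disk bundles whose fiber rotations commute, then it splits equivariantly as $S^3\times Y^3$. We find such a decomposition in every case. The external inputs are Toponogov's theorem, classical facts on actions in dimensions $2$ and $3$, and one use each of Spindeler's disk bundle theorem and the Poincar\'e conjecture. The last two are also used in \cite{ES}.

Several ideas come from earlier work. The use of the Euler characteristic on the bases of the disk bundles is from \cite{ES}. Rotating the fibers to gain a symmetry appears in Galaz-Garc\'ia and Spindeler \cite{GGSp} and in \cite{GW,ES}, and splitting off a torus by means of first cohomology goes back to Conner and Raymond \cite{CR}. The lower bound of four singular orbits is from \cite{GGS2}, and the angle count is that of \cite{HK,K,SY}. Closest to our geometric argument is \cite[Section 4]{GW}, where the equality case of this count, and the rectangle forced by a right angle, are found for circle actions on $4$-manifolds. We prove what we need of all these.

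Section \ref{2} fixes notation and states the results we quote. Section \ref{3} proves the splitting theorem and a criterion for applying it, neither of which involves curvature. Section \ref{4} constructs the decompositions.

\section{Preliminaries}\label{2}

Throughout, $T=T^3$ acts smoothly and effectively on a closed, simply-connected $6$-manifold $M$, and $M^*=M/T$. Homology has integer coefficients.

\subsection{Transformation Groups}

Since $T$ is abelian, the principal isotropy group is trivial. Each isotropy group $K$ acts faithfully, and preserving orientation, on the normal space $V$ of its orbit, and $\dim V=3+\dim K$. The orbit is \emph{singular} if $\dim K>0$.

We will often use the following consequence of transversality and $\pi_1(M)=0$. If $Z\subset M$ is a closed set stratified by submanifolds of codimension at least two, then $H_1(M\setminus Z)$ is generated by the meridians of the strata of codimension two.

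\begin{lemma}\label{b1}
If $T$ acts without fixed points on a closed, connected, orientable $4$-manifold $N$, then $b_1(N)\geq 1$.
\end{lemma}

\begin{proof}
We have $2-2b_1(N)+b_2(N)=\chi(N)=\chi(N^T)=0$.
\end{proof}

For integers $a,b\geq1$, let $K_{a,b}=\{(\lambda,\mu)\in T^2:\lambda^a=\mu^b\}$ act diagonally on $\ccc^2$, and put $\Sigma_{a,b}=S^3/K_{a,b}$. Write points of $S^3$ as $(e^{i\phi}\cos r,e^{i\psi}\sin r)$ and set $\theta=a\phi-b\psi$. Then $\Sigma_{a,b}$ is the $2$-sphere with metric
\begin{equation}\label{metric}
dr^2+\Big(\frac{a^2}{\cos^2r}+\frac{b^2}{\sin^2r}\Big)^{-1}d\theta^2,\qquad 0\leq r\leq\frac\pi2,\quad \theta\in\rrr/2\pi\zzz .
\end{equation}
Its poles have isotropy $\zzz_b$ and $\zzz_a$ and cone angles $2\pi/b$ and $2\pi/a$, and all other points have trivial isotropy. A pole with non-trivial isotropy is called a \emph{cone point}. We call a triple of points \emph{full} if its three distances are less than $\pi/2$ and add up to $\pi$.

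\begin{lemma}\label{directions}
The following hold in $\Sigma_{a,b}$.
\begin{enumerate}
\item The diameter is $\pi/2$, and every triple has perimeter at most $\pi$.
\item The preimages of two points at distance $\pi/2$ are the unit circles of two orthogonal invariant planes.
\item A full triple contains every cone point. In particular, if a full triple exists, there is at most one cone point.
\item There are no four points all of whose triples are full.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{metric}, $\Sigma_{1,1}$ is the round sphere of radius $1/2$, the poles of $\Sigma_{a,b}$ are at distance $\pi/2$, and the coordinates give a $1$-Lipschitz bijection $\Sigma_{1,1}\to\Sigma_{a,b}$. This proves (1).

If $u,w\in S^3$ represent points at distance $\pi/2$, then $\langle gu,w\rangle\leq0$ for all $g\in K_{a,b}$. The average over $g$ is zero, so all these products vanish. The two orbits therefore span orthogonal subspaces. Each orbit contains a circle, and (2) follows.

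A full triple $v_1,v_2,v_3$ must have the same distances in $\Sigma_{1,1}$ as in $\Sigma_{a,b}$. On the round sphere, the equation
$$|v_1v_2|=(\pi/2-|v_1v_3|)+(\pi/2-|v_3v_2|)$$
says that the antipode $-v_3$ is an interior point of the shortest arc $v_1v_2$. So the three shortest arcs form a great circle, and each of them keeps its length and remains shortest in $\Sigma_{a,b}$. If $(a,b)\neq(1,1)$, a great circle that misses the poles becomes strictly shorter, so ours passes through both poles. No shortest arc has a cone point in its interior, which proves (3).

For four points as in (4), both $-v_3$ and $-v_4$ would lie in the interior of the arc $v_1v_2$, while $v_1$ would lie on the shortest arc between them. This is impossible.
\end{proof}

\begin{lemma}\label{slices}
Suppose that no circle in $T$ has a fixed point component of codimension two. Then each isotropy group acts on its normal space as $K_{a,b}$ on $\ccc^2$, as a finite cyclic group of rotations of $\rrr^3$, or as the diagonal subgroup $\zzz_2\oplus\zzz_2$ of $SO(3)$. There are finitely many singular orbits, and $M^*$ is a closed, simply-connected topological $3$-manifold.
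\end{lemma}

\begin{proof}
If $\dim K\geq2$, the identity component $K^0$ is a maximal torus of $SO(V)$, so it contains a circle whose fixed set has codimension two. This is excluded. If $\dim K=1$, the hypothesis says that $K^0$ fixes no non-zero vector of $V=\rrr^4$. The abelian group $K$ preserves the complex structure for which the weights of $K^0$ are positive. It is therefore diagonalizable, and equals some $K_{a,b}$. The remaining groups listed are the finite abelian subgroups of $SO(3)$.

In every case $V/K$ is the cone over a $2$-sphere, and non-zero vectors have finite isotropy. Finally, $M^*$ is simply-connected because paths lift to $M$ and orbits are connected.
\end{proof}

\subsection{Topology in Dimensions $2$ and $3$}

We quote three facts. The first combines the classification of circle actions on $S^2$ \cite{M} with Smale's theorem \cite{Sm}. For the second, see \cite{Ra,Or} for circles and \cite{M,N} for $2$-tori. The third is the Poincar\'e conjecture \cite{P}, applied after capping off the boundary.

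\begin{theorem}\label{low}
The following hold.
\begin{enumerate}
\item A smooth circle action on $S^2$ is conjugate, by a diffeomorphism isotopic to the identity, to an action by rotations about the vertical axis.
\item A smooth effective action of a non-trivial torus on a closed, simply-connected $3$-manifold is equivariantly diffeomorphic to a linear action on $S^3$.
\item A compact, simply-connected smooth $3$-manifold bounded by two $2$-spheres is diffeomorphic to $S^2\times[0,1]$.
\end{enumerate}
\end{theorem}

\subsection{Manifolds with Non-negative Curvature}

We call a totally geodesic isometric immersion $R$ of a convex Euclidean polygon a \emph{flat map}. Since $R(q)=\exp(dR_p(q-p))$, it is determined by its $1$-jet at any point $p$. We need Toponogov's theorem together with its equality case; see \cite[Chapter 2]{CE}.

\begin{theorem}\label{top}
In a complete manifold of non-negative sectional curvature the following hold.
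\begin{enumerate}
\item For any point $y$ and unit speed geodesic $\gamma$, the function $d(y,\gamma(t))^2-t^2$ is concave.
\item Let two minimal geodesics leave a point at angle $\alpha$, and let $\Delta$ be the Euclidean triangle with two sides of the same lengths enclosing the angle $\alpha$. Then the distance between their endpoints is at most the length of the third side of $\Delta$.
\item If equality holds in (2) and $0<\alpha<\pi$, there is a flat map of $\Delta$ taking these two sides to the given geodesics.
\end{enumerate}
\end{theorem}

We also need Spindeler's theorem on fixed point homogeneous actions, in the case of a circle. It is proved in \cite[Chapter 3]{Spi}, where the equivariance is Lemma 3.30; see also \cite[Section 6]{Wie}.

\begin{theorem}\label{spi}
Let a circle act isometrically on a closed, non-negatively curved manifold, with a fixed point component $F$ of codimension two. Then there is a closed smooth submanifold $N$ such that the manifold is diffeomorphic to the union $D(F)\cup_E D(N)$ of the normal disk bundles along their common boundary $E$. All isometries preserving $F$ preserve $N$, and the decomposition is equivariant with respect to them.
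\end{theorem}

\section{Disk Bundle Decompositions}\label{3}

In this section we assume that $M^T=\emptyset$ and that $M$ is equivariantly the union of two oriented linear $2$-disk bundles along their common boundary $E$. Rotation of the fibers gives two free circle actions $C_0$ and $C_1$ on $E$, each commuting with $T$, and
\begin{equation}\label{disk}
M=(E\times_{C_0}D^2)\cup_E(E\times_{C_1}D^2).
\end{equation}
As usual, the equivariant diffeomorphism type of such a union does not depend on the choice of invariant collars, nor on the gluing map within its equivariant isotopy class.

\begin{theorem}\label{split}
If $C_0$ and $C_1$ commute, then $M$ is equivariantly diffeomorphic to $S^3\times S^3$ with a linear action.
\end{theorem}

\begin{proof}
Since $M$ is connected and orientable, so are $E$ and the bases $N_j=E/C_j$. By Mayer--Vietoris, $H_1(E)$ maps onto $H_1(N_0)\oplus H_1(N_1)$, so it has rank at least two by Lemma \ref{b1}. On the other hand, $E\simeq M\setminus(N_0\cup N_1)$, so $H_1(E)$ is generated by the two meridians, which are an orbit of $C_0$ and an orbit of $C_1$. These two orbits are therefore a basis of $H_1(E)\cong\zzz^2$.

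Let $G$ be the torus of diffeomorphisms of $E$ generated by $T$, $C_0$ and $C_1$. As $T$ acts effectively on $E$, we have $\dim G\geq3$. Represent the dual basis of $H^1(E)$ by closed $G$-invariant $1$-forms, and integrate them to a map $f:E\to T^2$. For $g\in G$, invariance of the forms means that $f\circ g$ and $f$ differ by a constant. So
$$f(gx)=\rho(g)f(x)$$
for a homomorphism $\rho:G\to T^2$. By the choice of basis, the composition $C_0\times C_1\to G\to T^2$ is an isomorphism. Hence $f$ is a submersion, and with $S=\ker\rho$ and $Y=f^{-1}(1)$ we have
$$G=C_0\times C_1\times S,\qquad E=C_0\times C_1\times Y,$$
with the product action. Here $S$ is a non-trivial torus acting effectively on the closed $3$-manifold $Y$. Substituting in \eqref{disk} gives
$$M=\big((D^2\times C_1)\cup(C_0\times D^2)\big)\times Y=S^3\times Y,$$
where $C_0\times C_1$ acts on $S^3$ in the standard way and $T$ acts through $G$. In particular, $Y$ is simply-connected, and Theorem \ref{low}(2) finishes the proof.
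\end{proof}

\begin{proposition}\label{commute}
If $T$ acts freely on $E$ with quotient $S^2$, then the decomposition \eqref{disk} can be chosen so that $C_0$ and $C_1$ commute.
\end{proposition}

\begin{proof}
We may conjugate either $C_j$ by a $T$-equivariant diffeomorphism of $E$ that is equivariantly isotopic to the identity, since this only changes the gluing map by an isotopy. Isotopies of $S^2$ lift to $E$. So by Theorem \ref{low}(1) we may assume that the generator of $C_j$ projects to $n_j\partial_\theta$, where $\partial_\theta$ generates the rotations $r_t$ about the vertical axis.

If some $n_j=0$, then $C_j$ acts on each fiber through a homomorphism $S^1\to T$. By continuity this is independent of the fiber, so $C_j$ commutes with the other circle.

Otherwise, let $V_j$ be the generator of $C_j$ divided by $n_j$. The field $V_1-V_0$ is vertical and $T$-invariant, so it is given by a function $\xi$ from $S^2$ to the Lie algebra of $T$. Put
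$$\bar\xi=\frac1{2\pi}\int_0^{2\pi}\xi\circ r_t\,dt,\qquad \eta=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,\xi\circ r_t\,dt .$$
Then $\partial_\theta\bar\xi=0$ and $\partial_\theta\eta=\xi-\bar\xi$. The diffeomorphism $x\mapsto\exp(-\eta(x))x$ is equivariantly isotopic to the identity, and it carries $V_1$ to $V_1-\partial_\theta\eta=V_0+\bar\xi$. This field commutes with $V_0$.
\end{proof}

\section{Proof of Main Theorem}\label{4}

From now on $M$ has non-negative curvature, $T$ acts isometrically, and $M^T=\emptyset$. By Theorem \ref{split}, it suffices to find a decomposition \eqref{disk} with commuting circles. In Case (A), some circle in $T$ has a fixed point component of codimension two. In Case (B), none does.

\subsection{Proof of Case (A)}

Let $F$ be a codimension two fixed point component of a circle $C_0\subset T$. It is $T$-invariant, so Theorem \ref{spi} gives a $T$-equivariant decomposition $M=D(F)\cup_E D(N)$. The circle $C_0$ rotates the normal planes of $F$ effectively. Hence $D(F)=E\times_{C_0}D^2$ and $F$ is orientable. Moreover $E$, and therefore $N$, is connected.

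The complement $M\setminus N\simeq F$ is connected, so $N$ is not a hypersurface in the simply-connected manifold $M$. By Lemma \ref{b1}, $H_1(M\setminus N)$ is infinite. This group would vanish if $N$ had codimension at least three. It would be generated by a meridian of order at most two if $N$ had codimension two and non-orientable normal bundle. So $D(N)$ is an orientable $2$-disk bundle. Its fiber rotation $C_1$ commutes with $T$, and in particular with $C_0$. This proves Case (A).

\subsection{The Singular Orbits in Case (B)}

Lemma \ref{slices} now applies. In particular, $M^*$ has the homology of $S^3$. Let $O_1,\dots,O_k$ be the singular orbits.

\begin{lemma}\label{four}
We have $k\geq4$.
\end{lemma}

\begin{proof}
The singular orbits have codimension four, so their complement $M_0$ is simply-connected. The Borel fibration $M_0\to B\to BT$ shows that $B$ is simply-connected and that $H_2(B)=\pi_2(B)$ maps onto $\pi_2(BT)=\zzz^3$. All isotropy groups on $M_0$ are finite, so $B$ has the rational cohomology of $M_0/T$, which is $M^*$ with $k$ points removed. Thus $3\leq b_2(M_0/T)=\max(k-1,0)$.
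\end{proof}

Put $d_{ij}=d(O_i,O_j)$. A \emph{segment} from $O_i$ to $O_j$ is a geodesic of length $d_{ij}$ joining these orbits. Its \emph{direction} is the class of its initial vector in the quotient $\Sigma_i$ of the unit normal bundle of $O_i$ by $T$. Each $\Sigma_i$ is one of the spaces $\Sigma_{a,b}$. For distinct $i,j,l$, the \emph{comparison triangle} is the Euclidean triangle with sides $d_{ij},d_{il},d_{jl}$. We write $\alpha_i^{jl}$ for its angle at the vertex $i$.

\begin{lemma}\label{angles}
The directions of any two segments from $O_i$ to $O_j$ and to $O_l$ are at distance exactly $\alpha_i^{jl}$, and $0<\alpha_i^{jl}\leq\pi/2$. Among any four singular orbits, the three comparison angles at each orbit add up to $\pi$.
\end{lemma}

\begin{proof}
Translate the two segments so that they start at one point and their angle equals the distance between their directions. By Theorem \ref{top}(2), this distance is at least $\alpha_i^{jl}$.

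Now take four singular orbits and any segment for each ordered pair of them. The twelve comparison angles add up to $4\pi$. By Lemma \ref{directions}(1), the three distances between directions at each orbit add up to at most $\pi$. So equality holds everywhere. By Lemma \ref{four}, this applies to every triple of orbits. All the angles are at most $\pi/2$, the diameter of $\Sigma_i$, so no comparison triangle is degenerate.
\end{proof}

There are two subcases. In Case (B1) some comparison angle equals $\pi/2$, and in Case (B2) all of them are acute.

\subsection{Proof of Case (B1)}

We will show that $M$ is swept out by flat rectangles. The two circles will be the rotations about a pair of opposite sides.

Say $\alpha_1^{24}=\pi/2$. We consider only $O_1,\dots,O_4$ and take indices modulo $4$. To the sides of the comparison triangle of $O_1,O_2,O_3$, attach the other three comparison triangles externally. By Lemma \ref{angles}, the result is a triangle with sides $2d_{14},2d_{24},2d_{34}$, whose midpoints are the vertices of the first. Hence $d_{14}=d_{23}$, $d_{24}=d_{13}$ and $d_{34}=d_{12}$. Together with the right angle, this gives $d_{ij}=|c_i-c_j|$, where
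$$c_1=(0,0),\quad c_2=(\ell,0),\quad c_3=(\ell,m),\quad c_4=(0,m)$$
are the corners of a rectangle $Q$. Let $e_i^\pm$ be the unit vector pointing from $c_i$ to $c_{i\pm1}$.

By Lemmas \ref{angles} and \ref{directions}(2), the normal bundle of $O_i$ is an orthogonal sum $L_i^-\oplus L_i^+$ of invariant plane bundles, where the unit vectors of $L_i^\pm$ are exactly the initial vectors of the segments to $O_{i\pm1}$. The circle fixing $O_i$ rotates both bundles non-trivially, and so orients them. Let $\cF_i$ be the connected manifold of pairs $(u^-,u^+)$ of unit vectors $u^\pm\in L_i^\pm$ with a common foot point. Let $\cR$ be the set of flat maps $R:Q\to M$ with $R(c_i)\in O_i$ for all $i$. The sides of such a map are segments.

\begin{lemma}\label{rect}
For each $i$, the map $\cR\to\cF_i$, $R\mapsto(dR_{c_i}e_i^-,dR_{c_i}e_i^+)$, is a bijection. Moreover,
\begin{equation}\label{dist}
d(O_i,R(q))=|q-c_i|\qquad\text{for all } R\in\cR,\ q\in Q.
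\end{equation}
\end{lemma}

\begin{proof}
The map is injective because a flat map is determined by a $1$-jet. Let $(u^-,u^+)\in\cF_i$. The endpoints of the corresponding segments are at distance at least $d_{i-1,i+1}=|c_{i-1}-c_{i+1}|$. By Theorem \ref{top}(2) and (3), the segments span a flat map $R_i$ of the triangle $\Delta_i=c_{i-1}c_ic_{i+1}$. Its hypotenuse is again a segment.

Let $w^\pm=dR_i(e_{i+1}^\pm)$ at the point $c_{i+1}$. The two sides of $R_i$ at this vertex are segments with initial vectors $w^-\in L_{i+1}^-$ and $w^-\cos\alpha+w^+\sin\alpha$, where $\alpha\in(0,\pi/2)$ is the comparison angle. In particular, $w^+$ is normal to $O_{i+1}$. By Lemma \ref{angles}, the second vector makes the angle $\alpha$ with the plane $L_{i+1}^-$, so its projection to that plane has length $\cos\alpha$. As $w^+\perp w^-$, this forces $w^+\in L_{i+1}^+$.

Thus $(w^-,w^+)\in\cF_{i+1}$, and this pair in turn spans a flat map $R_{i+1}$ of $\Delta_{i+1}$. It has the same $1$-jet as $R_i$ at $c_{i+1}$, so the two agree on $\Delta_i\cap\Delta_{i+1}$, a triangle with one vertex at the center of $Q$. Repeating this twice more, we get flat maps of all four triangles, with one and the same $1$-jet at the center. They are therefore restrictions of a single $R\in\cR$, which proves surjectivity.

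For $y\in O_i$, the function $d(y,R(q))^2-|q-c_i|^2$ is concave on $Q$ by Theorem \ref{top}(1). It is non-negative at the corners, hence everywhere. This gives one inequality in \eqref{dist}. The other holds because $R$ is $1$-Lipschitz.
\end{proof}

Let $B_i=\{v^-+v^+\in L_i^-\oplus L_i^+:|v^\pm|<d_{i,i\pm1}\}$. If $R$ corresponds to $(u^-,u^+)\in\cF_i$, then
$$\exp(su^-+tu^+)=R(c_i+se_i^-+te_i^+).$$
By \eqref{dist}, the geodesic with initial velocity $v\in B_i$ minimizes the distance to $O_i$ beyond time $1$. So $\exp$ maps $B_i$ diffeomorphically onto an open set $U_i\subset M$. This set consists of all $R(q)$ with $q$ off the two closed sides opposite to $c_i$. The union of the $U_i$ is the set of all $R(q)$, which is the compact set $\exp(\overline{B}_1)$. Hence the four charts $U_i$ cover $M$. Note also that, by \eqref{dist}, the point $R(q)$ determines $q$.

Let $A_i$ be the circle acting on $\cR\cong\cF_i$ by rotating $u^-$ and fixing $u^+$. The bijection $\cF_i\to\cF_{i+1}$ is $(u^-,u^+)\mapsto(-Pu^+,Pu^-)$, where $P$ is parallel transport along the segment with initial vector $u^+$. Since $A_i$ fixes that segment, it acts on $\cF_{i+1}$ by rotating the second vector and fixing the first.

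Thus $A_i$ and $A_{i-1}$ act on $\cF_i$ as the rotations of $L_i^-$ and $L_i^+$. They commute with each other and with $T$. The circle in $T$ that fixes $O_i$ rotates both planes non-trivially, so $TA_{i-1}=TA_i$. Hence the abelian group $G=TA_i$ is independent of $i$. The formula
$$g\cdot R(q)=(gR)(q)$$
gives a well-defined smooth action of $G$ on $M$, because in each chart $U_i$ it is the linear action on $B_i$.

Finally, write $q=(s,t)$, regard $t$ as a function on $M$, and let $E=\{t=m/2\}$. In the charts $U_1$ and $U_2$, which cover $\{t\leq m/2\}$, the function $t$ is the length of the component rotated by $A_1$. So $E$ is a smooth hypersurface on which $A_1$ acts freely. The map
$$E\times_{A_1}D^2\to\{t\leq m/2\},\qquad [R(s,m/2),\tau]\mapsto R(s,\tau m/2)\quad(0\leq\tau\leq1),$$
is an equivariant diffeomorphism, since in these charts it multiplies that component by the coordinate in $D^2\subset\ccc$. In the same way, $\{t\geq m/2\}=E\times_{A_3}D^2$. The circles $A_1,A_3\subset G$ commute, and this proves Case (B1).

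\subsection{Proof of Case (B2)}

By Lemma \ref{angles}, the directions of segments from $O_i$ to any three other singular orbits now form a full triple. So $k=4$ by Lemma \ref{directions}(4). By Lemma \ref{directions}(3), each $\Sigma_i$ has at most one cone point, and a cone point is the direction of a segment to some $O_j$. This segment is fixed by a non-trivial group, so the direction of its reverse is the cone point of $\Sigma_j$. The orbits with a cone point are thereby matched in pairs. The others have isotropy $K_{1,1}$, and we match them arbitrarily.

After renumbering, we obtain segments $\gamma_0$ from $O_1$ to $O_2$ and $\gamma_1$ from $O_3$ to $O_4$ such that, at each of the four ends, either the direction is the unique cone point or the isotropy group is $K_{1,1}$. Let $N_j=T\cdot\gamma_j$.

\begin{lemma}\label{bases}
The sets $N_0$ and $N_1$ are disjoint, closed, orientable $4$-dimensional submanifolds, and $T$ acts freely on their complement.
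\end{lemma}

\begin{proof}
The $T$-orbit of the initial vector of $\gamma_0$ is the unit circle bundle of a plane bundle over $O_1$. The normal exponential map embeds the open disk bundle of radius $d_{12}$ in this plane bundle, with image $N_0\setminus O_2$. The same holds at the other end, so $N_0$ is a closed submanifold. It is orientable, because the complement of the codimension two subset $O_1\cup O_2$ is the product of a $3$-torus and an interval. The same applies to $N_1$.

Suppose that a point $x$ of $\gamma_0$ lies in $N_1$. Draw the comparison triangles $p_1p_2p_3$ and $p_1p_2p_4$ on opposite sides of their common edge, and let $p$ be the point of that edge corresponding to $x$. Theorem \ref{top}(1) gives $|p-p_j|\leq d(x,O_j)$ for $j=3,4$. Hence
$$|p_3-p_4|\leq d(x,O_3)+d(x,O_4)=d_{34}.$$
But by Lemma \ref{angles}, the angle $p_3p_1p_4$ is $\pi-\alpha_1^{34}>\alpha_1^{34}$, so $|p_3-p_4|>d_{34}$. Therefore $N_0\cap N_1=\emptyset$.

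For the last claim we use a classical linking argument (compare \cite{MY}). Let $\Gamma\subset M^*$ be the set of non-principal orbits outside $N_0\cup N_1$. At an interior point of $\gamma_j$, the isotropy group is that of the initial vector, a finite cyclic group rotating the normal plane of $N_j$. At the endpoints, every cone direction is tangent to $N_j$. So all non-principal orbits near $N_j$ lie in $N_j$, and $\Gamma$ is compact. By Lemma \ref{slices}, $\Gamma$ is locally either an arc of constant cyclic isotropy, or three arcs of isotropy $\zzz_2$ meeting at a point. If it is non-empty, it therefore contains an embedded circle $\kappa$ whose isotropy has constant order $n\geq2$ outside finitely many points.

Let $M_{\rm pr}$ be the union of the principal orbits. Projecting a loop to $M^*$ and taking its linking number with $\kappa$ defines a homomorphism $H_1(M_{\rm pr})\to\zzz_n$. It is onto, because a meridian of $\kappa$ lifts to a loop. However, $H_1(M_{\rm pr})$ is generated by meridians of strata with cyclic isotropy. Each of these projects either to $n$ times a meridian of $\kappa$, or to a small loop that does not link $\kappa$. So the homomorphism is zero. This contradiction shows that $\Gamma=\emptyset$.
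\end{proof}

Choose disjoint invariant tubular neighborhoods $D(N_0)$ and $D(N_1)$, and let $W$ be the closure of their complement. Each $D(N_j)/T$ is a compact $3$-manifold that deformation retracts to an arc, so its boundary is a $2$-sphere. By Lemma \ref{bases}, $W\to W/T$ is a principal bundle over a smooth $3$-manifold, and van Kampen's theorem gives $\pi_1(W/T)=\pi_1(M^*)=0$. By Theorem \ref{low}(3), $W/T\cong S^2\times[0,1]$. Thus $W$ is equivariantly diffeomorphic to $E\times[0,1]$, where $E$ is a principal $T$-bundle over $S^2$.

We have obtained a decomposition $M=D(N_0)\cup_E D(N_1)$ to which Proposition \ref{commute} applies. This proves Case (B2), and with it the Main Theorem. \qed

\end{document}
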